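\documentclass[onecolumn,english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tm}{\tau_{\max}}

\begin{document}

\title{Ginzburg-Landau dynamics and permanent defects in systems with arbitrary multiple delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillator with hierarchically long delays is known, on a formal level, to behave like
a complex Ginzburg-Landau field in several dimensions. We prove this equivalence and show
that it needs no hierarchy. For any $N$ delays, every solution near threshold comes to
follow the Ginzburg-Landau equation on an explicit $N$-torus, with an error bound that is
uniform in the delays. The periods of the torus are the near-resonances between the delays,
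and typical delays of comparable size generate all $N$ dimensions. We determine the
dimension of the attractor up to constant factors, and construct open sets of solutions
that carry topological defects for all time: points for two delays, lines for three.
The equivalence is also proved for a semiconductor laser with $N$ optical feedbacks.
\end{abstract}

\maketitle

Feedback that arrives late shapes the behavior of lasers, neural circuits and control loops
\cite{Erneux}. With one long delay, the dimension of the attractor is observed to grow in
proportion to the delay \cite{Farmer}. The signal can then be folded into a one-dimensional
pattern \cite{Arecchi}, which near an oscillatory instability obeys a Ginzburg-Landau (GL)
equation \cite{GP96}. For scalar equations with a single delay, such amplitude equations
have been justified by error estimates \cite{YLWM}.

Yanchuk and Giacomelli \cite{YG14,YG15} found that two delays of orders $\eps^{-1}$ and
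$\eps^{-2}$ produce two-dimensional patterns. They derived a GL equation by a formal
multiscale expansion and observed spiral defects numerically. The linear spectrum for
hierarchical delays has since been analyzed rigorously \cite{RY}, and two-dimensional
patterns have been seen in experiments \cite{Brunner}. Outside the hierarchical setting,
Kashchenko constructed asymptotic normal forms for two close or proportional delays
\cite{Kash}. Giacomelli and Politi \cite{GP26} recently derived a one-dimensional GL
equation for many delays that differ by bounded amounts. To our knowledge, the
multidimensional GL equation has not been shown to approximate true solutions, and the
defects have not been shown to persist.

In this Letter we prove both statements for the system
\begin{equation}
\dot z=az+\sum_{j=1}^{N}b_j\,z(t-\tau_j)+d\,z|z|^2,\qquad b_j=\beta_je^{i\varphi_j},
\label{SL}
\end{equation}
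with $\beta_j>0$, $\tau_j>0$ and $\gamma=-\mathrm{Re}\,d>0$. We take $a$ real, which a
rotating frame always achieves. The distance from threshold is
\[
P=a+\sum_j\beta_j=\eps^2 .
\]
Initial functions are continuous on $[-\tm,0]$, where $\tm=\max_j\tau_j$. No relation is
assumed among the delays, or between the delays and $\eps$. Constants $C,c,\eps_0,K_0$ depend
on $N,\beta,d$ and on any bounds fixed in the hypotheses, but \emph{never on $\eps$, the
delays or the phases}.

Three questions guide us. Does the GL equation govern all solutions, or only prepared ones?
Which property of the delays fixes the dimension of the pattern? Can defects last forever?

An example shows what the answers look like. Let $N=2$, $b_1=-1/2$, $b_2=1/2$ and
$a=-1+p/\ell^2$, with $p$ fixed slightly above $\pi^2$ and $\ell$ a large multiple of $4$. Take
\begin{equation}
(\tau_1,\tau_2)=(\ell,\ \ell^2)\qquad\text{or}\qquad
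(\tau_1,\tau_2)=(\ell^2/2,\ \ell^2/2+\ell).
\label{example}
\end{equation}
The first pair is hierarchical, while the ratio of the second tends to one. We will see that
both lead to the same GL equation on the same square torus. In both cases an open set of
solutions shows exactly two defects, of opposite charge, at all large times.

\emph{Normal form on a torus.}
Regard $\beta,\tau,\varphi$ as vectors in $\R^N$ and put
\[
m=1+\beta\cdot\tau,\qquad M=\Id+\beta\tau^{T},\qquad \Lambda=\eps M\Z^N,\qquad
\theta=\eps^2t/m,\qquad u=z/\eps .
\]
Since $\det M=m$, the torus $\R^N/\Lambda$ has volume $\eps^Nm$. The normal form is
\begin{equation}
\Phi_\theta=\Phi+\frac12\sum_j\beta_j\Phi_{X_jX_j}+d\,\Phi|\Phi|^2,\qquad
\Phi(\theta,X+\eps Mk)=e^{ik\cdot\varphi}\Phi(\theta,X)\quad(k\in\Z^N).
\label{GL}
\end{equation}
The delays enter only through the boundary conditions. A field $\Phi$ defines the signal
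$\Phi(\theta,\eps\beta t)$. Conversely, a signal $u$ defines the \emph{snapshot}
\begin{equation}
V(\theta,X)=\sum_{k\in\Z^N}B(k-y)\,e^{ik\cdot\varphi}\,u\big(t-\tau\cdot(k-y)\big),
\qquad X=\eps(\beta t+My).
\label{snap}
\end{equation}
Here $B$ is the sixfold convolution of the indicator of $[0,1]^N$. It is nonnegative,
of class $C^4$, supported in $[0,6]^N$, and its integer translates sum to one. The snapshot
satisfies the boundary conditions in (\ref{GL}) exactly. It uses only the values of $u$ on
$[t-\tau_*,t]$, where $\tau_*=6\sum_j\tau_j$.

\begin{theorem}\label{T1}
There is $K_0$ such that for each $K\ge K_0$ the following holds for all $\eps<\eps_0$,
all delays and all phases.

(i) If $|z|\le R$ on the initial interval, with $R\ge1$, then $|u|\le K_0$ for $\theta\ge R^2$.

(ii) Suppose $\theta_0\ge5$ and $|u|\le K$ for $\theta\in[\theta_0-5,\theta_0]$. Let $\Phi$
solve (\ref{GL}) with $\Phi(\theta_0,\cdot)=V(\theta_0,\cdot)$. Then, for $\theta\ge\theta_0$,
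\begin{equation}
|u(t)-\Phi(\theta,\eps\beta t)|+\|V(\theta,\cdot)-\Phi(\theta,\cdot)\|_\infty
\le C\eps\,e^{C(\theta-\theta_0)} .
\label{est}
\end{equation}

(iii) Conversely, let $\Phi$ solve (\ref{GL}) for $\theta\ge-2$ with $|\Phi|\le K$, and
suppose $|u(t)-\Phi(\theta,\eps\beta t)|<\eps$ on the initial interval. Then (\ref{est})
holds with $\theta_0=0$, for the first term when $\theta\ge0$ and for the second when
$\theta\ge1$.
\end{theorem}

By (i) and (ii), \emph{every} solution is described by (\ref{GL}) after a transient.
By (iii), every bounded GL evolution is followed by a solution of (\ref{SL}).
All proofs are in the Appendices.

Pairing attraction with approximation is a strategy from the theory of pattern-forming
partial differential equations \cite{ES}. The main obstacle here is that (\ref{SL}) has no
visible smoothing on the scale of the pattern. We obtain it from the shifted signals
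$e^{ik\cdot\varphi}u(t-k\cdot\tau)$. They solve a lattice system that contains no delays and
whose propagator is a Poisson distribution. For one delay, a related embedding in a
feed-forward ring appears in Ref.~\cite{Klinshov}.

\emph{Drift and earlier normal forms.}
Let $\tau=(\eps^{-1},\eps^{-2})$ with $1/\eps$ an integer. Then $\Lambda$ has the basis
$\beta+\eps e_1$, $\eps e_2-e_1$. In the corresponding coordinates $(x_1,x_2)$, the
diffusion operator tends to
\[
\frac{1}{2\beta_2}\partial_1^2+\frac{\beta_1}{\beta_2}\partial_1\partial_2
+\frac{\beta_1(\beta_1+\beta_2)}{2\beta_2}\partial_2^2 ,
\]
which is that of Ref.~\cite{YG14}. The line $X=\eps\beta t$ becomes $x_1=\eps t(1-1/m)$,
$x_2=\beta_2t/m$. Expanding $1/m$ in powers of $\eps$ gives the drift found there and, at the
next order, the two first-derivative terms of that normal form.

Next let $\varphi=0$, $\sum\beta_j=1$ and $\tau_j=\bar\tau+\delta_j$, with bounded $\delta_j$ and
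$\sum\beta_j\delta_j=0$. The periods $\eps M(e_i-e_j)$ are now of order $\eps$. Fields that are
constant along them depend only on $\sum(1-\delta_j)X_j$, with diffusion coefficient
$(1+\sum\beta_j\delta_j^2)/2$. This is the equation of Ref.~\cite{GP26} for positive weights.

\emph{Resonances and the long-delay regime.}
These two cases differ in the arithmetic of the delays, which we measure by
\[
\rho(\tau)=\min_{k\in\Z^N\setminus\{0\}}\big(|k|+|k\cdot\tau|\big).
\]
We write $\asymp$ for equality up to constant factors.

\begin{theorem}\label{T2}
For all delays, $|Mk|\asymp|k|+|k\cdot\tau|$, so the shortest period in $\Lambda$ has length
$\asymp\eps\rho(\tau)$. If $N\ge2$ and $\tau$ is uniformly distributed in
$[\bar\tau,2\bar\tau]^N$, then as $\bar\tau\to\infty$ the law of $m^{-1/N}M\Z^N$ converges
weakly to the invariant probability measure on the space of lattices of unit covolume.
\end{theorem}

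The pseudo-space is therefore large in all $N$ directions exactly when
$\sqrt P\,\rho(\tau)\gg1$. The pairs $(\sqrt{\bar\tau},\bar\tau)$ and
$(\bar\tau,\sqrt2\,\bar\tau)$ both have $\rho\asymp\sqrt{\bar\tau}$ and are equally
two-dimensional. For typical comparable delays, the torus has size of order
$\sqrt P\,\bar\tau^{1/N}$ in every direction, and every shape is approached with positive
probability.

This geometry also controls a quantity that involves no space-time representation.
Let $\Lambda^*=\{q:q\cdot\Lambda\subset2\pi\Z\}$ and
$\mathcal N=\#\{q\in\Lambda^*:|q|\le1\}$. Call $q$ \emph{admissible} if $e^{iq\cdot X}$ obeys
the boundary conditions in (\ref{GL}), and put $|q|_\beta^2=\frac12\sum\beta_jq_j^2$.

\begin{theorem}\label{T3}
For $\eps<\eps_0$, the global attractor $\mathcal A$ of (\ref{SL}) has upper box dimension at
most $C\mathcal N$. If some admissible $q_0$ has $|q_0|_\beta\le1/2$, as is the case when all
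$b_j>0$, then its Hausdorff dimension is at least $\mathcal N/C$.
If $\eps\rho(\tau)\ge C$, then for all phases both dimensions satisfy
\[
\dim\mathcal A\asymp P^{N/2}\,\tm .
\]
\end{theorem}

Thus the dimension is linear in the longest delay, and the number of pseudo-spatial
directions appears in the exponent of $P$.

\emph{Permanent defects.}
Given a basis $\eps Mk^{(1)},\dots,\eps Mk^{(N)}$ of $\Lambda$, let $x_1,\dots,x_N$ be the
coordinates of $X$ in it. The diffusion operator becomes $\sum D_{ij}\partial_i\partial_j$ with
$D$ symmetric, and a unit shift of $x_i$ has the multiplier $e^{ik^{(i)}\cdot\varphi}$.

\begin{theorem}\label{T4}
Let $N\ge2$. For every sufficiently small $\nu>0$ there are $\eta,\eps_1>0$ with the
following property. Suppose that $\eps<\eps_1$, and that $\Lambda$ has a basis with multipliers
$(-1,-1,1,\dots,1)$ and
\[
\Big\|D-\frac{1-\nu}{2\pi^2}\,\Id\Big\|<\eta .
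\]
Then for a nonempty open set of initial functions:

(i) For all $\theta\ge5$, the zero set of $V(\theta,\cdot)$ in $\R^N/\Lambda$ consists of exactly
two disjoint $(N-2)$-dimensional tori. These are points for $N=2$ and closed lines for $N=3$.
The zeros are transversal, and the phase winds around them by $+2\pi$ and $-2\pi$.

(ii) For $C\eps\le r\le\sqrt\nu/C$, the lower and upper long-time limits of the fraction of
time with $|u|\le r$ are both $\asymp r^2/\nu$.
\end{theorem}

Part (ii) is the integrated form of the linear law for the density of small amplitudes that
was proposed in Ref.~\cite{YG14} as a signature of defects. The case $N=3$ proves the
existence of the line defects anticipated there.

For the two pairs in (\ref{example}), take $k^{(1)}=(1,0)$, $k^{(2)}=(1-\ell,1)$ and
$k^{(1)}=(-1,1)$, $k^{(2)}=(-1-\ell/2,\ell/2)$, respectively. Both are bases of $\Z^2$, and all
multipliers $(-1)^{k_1}$ equal $-1$. In both cases the vectors $\eps Mk^{(i)}$ tend to
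$\sqrt p\,(\pm\frac12,\frac12)$, so $D\to\Id/(2p)$. The theorem applies with $\nu=1-\pi^2/p$.

It also applies, for any $N\ge2$ and $\beta$, to a fraction of all
$\tau\in[\bar\tau,2\bar\tau]^N$ that stays positive as $\bar\tau\to\infty$. Indeed, the permitted
shapes of $\Lambda$ form a nonempty open set, to which Theorem~\ref{T2} applies. A choice of
$P\asymp\bar\tau^{-2/N}$ then fixes the scale. Real $b_j$ of suitable signs give any
prescribed multipliers $\pm1$.

\emph{Semiconductor laser with several optical feedbacks.}
Consider the Lang-Kobayashi model \cite{LK} with $N$ external cavities,
\begin{equation}
\dot E=(1+i\alpha)nE+\sum_jb_jE(t-\tau_j),\qquad T\dot n=J-n-(2n+1)|E|^2 .
\label{laser}
\end{equation}
Let $T>0$, $\beta_j=|b_j|$ and $J=\eps^2-\sum\beta_j$. Assume $g=1-2\sum\beta_j>0$; the feedback
strengths used in Ref.~\cite{YG14} give $g=0.6$. Put
\[
E=\eps e^{i\alpha Jt}u,\qquad \varphi_j=\arg b_j-\alpha J\tau_j,\qquad d=-g(1+i\alpha),
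\]
and let the constants depend also on $T$.

\begin{theorem}\label{T5}
Let $\eps<\eps_0$ and let the delays be arbitrary. For every solution of (\ref{laser}) and all
sufficiently large $\theta_0$, the solution of (\ref{GL}) with
$\Phi(\theta_0,\cdot)=V(\theta_0,\cdot)$ satisfies (\ref{est}). Conversely, for every $\Phi$ as in
Theorem~\ref{T1}(iii), some solution of (\ref{laser}) satisfies the conclusion stated there,
as long as the right side of (\ref{est}) is below one.
\end{theorem}

In conclusion, the oscillator and the laser with $N$ delayed feedbacks are governed near
threshold by one GL equation. The delays select only its torus and time scale, and the torus is
determined by their near-resonances. The defects constructed here lie close to the
instability threshold of the torus. We do not prove that the defect turbulence seen in
simulations is chaotic or permanent, since Theorem~\ref{T1} compares a general solution with a
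single GL orbit only over $\theta$-intervals of length $c\log(1/\eps)$.

\section{Appendix: Bounds and smoothing}

Define the commuting operators
\[
S_jw(t)=e^{i\varphi_j}w(t-\tau_j),\qquad \nabla_j=\frac{S_j-1}{\eps},\qquad
L=\frac{d}{dt}-\sum_j\beta_j(S_j-1),
\]
and write $S^k=\prod S_j^{k_j}$. Equation (\ref{SL}) becomes
\begin{equation}
Lu=\eps^2f(u),\qquad f(u)=u+d|u|^2u .
\label{Lu}
\end{equation}
Uniformity in the delays rests on the inequality $\tau_j/m\le1/\beta_j$. It shows that each
delay is a step $O(\eps^2)$ in $\theta$, and that
\begin{equation}
M^{-1}=\Id-\beta\tau^T/m\quad\text{and}\quad\tau^TM^{-1}=\tau^T/m
\quad\text{are bounded by }C.
\label{Minv}
\end{equation}
From now on $\eps$ is small, and $t_0$ is the time that corresponds to $\theta_0$.

We use a first-contact argument of Razumikhin type \cite{HVL}. Let $L_0$ be $L$ with
$\varphi=0$, and let $r>0$ be smooth. Suppose that $|w|<r$ on $[t_0-\tm,t_0]$ and that $t>t_0$ is
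the first time at which $|w|=r$. Then $\frac{d}{dt}|w|\ge\dot r$ and $|S_jw|\le r(t-\tau_j)$ at
$t$, so
\begin{equation}
\mathrm{Re}(\bar w\,Lw)/|w|\ \ge\ L_0r\qquad\text{at time }t.
\label{contact}
\end{equation}

\begin{lemma}\label{L1}
(a) Theorem~\ref{T1}(i) holds. Moreover, if $r>\gamma^{-1/2}$ is constant and a solution of
(\ref{Lu}) has $|u|<r$ on $[t_0-\tm,t_0]$, then $|u|<r$ for all later times.

(b) Suppose $|w|\le A$ on $[t_0-\tm,t_0]$ and
$|Lw(t)|\le K\eps^2\big(A+\sup_{[t_0-\tm,t]}|w|\big)$ on $(t_0,t_1]$.
Then $|w|\le3Ae^{3K(\theta-\theta_0)}$ on $[t_0,t_1]$.
\end{lemma}

\emph{Proof.} (a) Let $c=\frac12\min(\gamma,\beta_1,\dots,\beta_N)$. Compare $z$ with
$r=\eps\gamma^{-1/2}+h$, where $h=R(1+ct/m)^{-1/2}$. For $t\ge0$ we have
$|\dot h|\le ch^3/(2m)$ and $1+c(t-\tau_j)/m\ge(1+ct/m)/2$. Hence
\[
L_0r\ge-\frac{c}{2m}\big(1+2^{3/2}\beta\cdot\tau\big)h^3>-\gamma h^3 .
\]
At a contact, the left side of (\ref{contact}) would be $\eps^2r-\gamma r^3\le-\gamma h^3$.
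So there is no contact, the solution is global, and
$|u|\le\gamma^{-1/2}+R(c\theta)^{-1/2}$. Take $K_0=\gamma^{-1/2}+c^{-1/2}$.
For constant $r>\gamma^{-1/2}$, a contact of $|u|$ would give $r-\gamma r^3\ge0$, which is false.

(b) We may assume $A>0$. Take $r=3Ae^{3K(\theta-\theta_0)}$. Since $3K\eps^2\tau_j/m\le1$, we have
$r>A$ on the initial interval. The inequality $1-e^{-x}\ge x/2$ on $[0,1]$ gives
$L_0r\ge\frac32K\eps^2r$. At a contact, $|Lw|\le\frac43K\eps^2r$, contradicting
(\ref{contact}). $\square$

\begin{lemma}\label{L2}
Suppose $|w|\le A$ for $\theta\in[\theta_1,\theta_2]$. Suppose also that $w$ is $C^1$ with
$|Lw|\le A\eps^2$ for $\theta\in[\theta_1+\frac14,\theta_2]$.
Then $\sum_j|\nabla_jw|+|\dot w|/\eps\le CA$ for $\theta\in[\theta_1+1,\theta_2]$.
\end{lemma}

\emph{Proof.} Let $\chi(\theta)$ be a smooth cutoff, equal to $0$ below $\theta_1+\frac13$ and to
$1$ above $\theta_1+\frac23$. Put $\tilde w=\chi w$, extended by zero to the past, and
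$F=L\tilde w$. The time derivative of $\chi$ and its increments over the delays are
$O(\eps^2)$, so $|F|\le CA\eps^2$ for $\theta\le\theta_2$. The functions $w_k=S^k\tilde w$,
$k\in\Z_{\ge0}^N$, solve
\[
\dot w_k=\sum_j\beta_j(w_{k+e_j}-w_k)+S^kF .
\]
This is a linear ordinary differential equation in $\ell^\infty$. Its propagator over a time
$\sigma$ averages the shifts with the Poisson weights
$\pi_\sigma(k)=\prod_je^{-\beta_j\sigma}(\beta_j\sigma)^{k_j}/k_j!$, which we set to zero
outside $\Z_{\ge0}^N$. Variation of constants over the time $\sigma_0=\eps^{-2}$ gives
\[
w_l(t)=\sum_k\pi_{\sigma_0}(k)\,w_{l+k}(t-\sigma_0)
+\int_0^{\sigma_0}\sum_k\pi_\sigma(k)\,S^{l+k}F(t-\sigma)\,d\sigma .
\]
By the Cauchy-Schwarz inequality,
\[
\sum_k|\pi_\sigma(k-e_j)-\pi_\sigma(k)|
=\sum_k\pi_\sigma(k)\Big|\frac{k_j}{\beta_j\sigma}-1\Big|\le(\beta_j\sigma)^{-1/2}.
\]
Subtracting the formulas for $l=e_j$ and $l=0$ yields
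$|(S_j-1)\tilde w|\le CA(\sigma_0^{-1/2}+\eps^2\sigma_0^{1/2})\le CA\eps$.
For $\theta\ge\theta_1+1$ the left side is $\eps|\nabla_jw|$.
Finally, $\dot w=\eps\sum\beta_j\nabla_jw+Lw$. $\square$

Let $V_w$ denote the snapshot (\ref{snap}) of an arbitrary signal $w$.

\begin{lemma}\label{L3}
(a) Suppose $|w|+\sum_j|\nabla_jw|+|\dot w|/\eps\le A$ for
$\theta\in[\theta_0-\frac12,\theta_0]$. Then $\|V_w(\theta_0,\cdot)\|_{C^1}\le CA$. For
$y\in[-6,0]^N$ and $s=t_0+\tau\cdot y$,
\begin{equation}
\big|V_w\big(\theta_0,\eps(\beta t_0+My)\big)-w(s)\big|
+\big|V_w(\theta_0,\eps\beta s)-w(s)\big|\le CA\eps .
\label{read}
\end{equation}

(b) If $u$ solves (\ref{Lu}) and $|u|\le A\le K$ for $\theta\in[\theta_0-5,\theta_0]$, then (a)
applies to $u$ with $CA$ in place of $A$, and $\|V_u(\theta_0,\cdot)\|_{C^4}\le CA$.
\end{lemma}

\emph{Proof.} (a) Put $U(s,y)=\sum_kB(k-y)S^kw(s)$. Then $V_w(\theta_0,X)=U(t_0+\tau\cdot y,y)$.
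By (\ref{Minv}), the map $X\mapsto(s,y)$ is affine with linear part $O(1/\eps)$.
Summation by parts shows that $\partial_{y_j}$ replaces $w$ by $\eps\nabla_jw$ and removes one
convolution factor from $B$ in direction $j$. The new weights are again nonnegative and sum to
one. So for $l\le4$, the $X$-derivatives of $V_w$ of order $l$ are bounded by $C$ times the
supremum over $[t_0-\tau_*,t_0]$ of the quantities
\begin{equation}
\big|\nabla^{\kappa}(\eps^{-1}d/dt)^{i}w\big|,\qquad|\kappa|+i=l,
\label{mixed}
\end{equation}
where $\kappa$ is a multi-index. This gives the $C^1$ bound.

Let $y\in[-6,0]^N$ and $B(k-y)\ne0$. Then $0$ and $k$ are joined by a lattice path of at most
$6N$ steps inside $y+[0,6]^N$. Each step contributes a term of size $\eps|\nabla_jw|$ at a time
in $[t_0-\tau_*,t_0]$. Hence $|S^kw(s)-w(s)|\le CA\eps$, which bounds the first term of
(\ref{read}). The second follows from $\eps(\beta t_0+My)=\eps\beta s+\eps y$.

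(b) We have $L\nabla^\kappa u=\eps^2\nabla^\kappa f(u)$ and the product rule
\[
\nabla_j(u_1\bar u_2u_3)=(\nabla_ju_1)\,\overline{S_ju_2}\,S_ju_3
+u_1\overline{\nabla_ju_2}\,S_ju_3+u_1\bar u_2\nabla_ju_3 .
\]
Suppose all differences of $u$ of order at most $l$ are $O(A)$ on
$[\theta_0-5+l,\theta_0]$. Then so are those of $f(u)$, once the left end of the interval is
moved by $O(\eps^2)$. Lemma~\ref{L2} gives the same statement for $l+1$. After four steps, all
differences of order at most four are $O(A)$ on $[\theta_0-1,\theta_0]$.
The solution gains one derivative with each interval of length $\tm$, so it is $C^4$ there.
Repeated use of $\dot u/\eps=\sum\beta_j\nabla_ju+\eps f(u)$ now bounds all the quantities
(\ref{mixed}) with $l\le4$ by $CA$ on $[\theta_0-\frac12,\theta_0]$. $\square$

\section{Appendix: Validity of the normal form}

We prove Theorem~\ref{T1}(ii). By Lemma~\ref{L3}, the initial value $V(\theta_0,\cdot)$ is bounded
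in $C^4$, and it is bounded by $K$ in modulus. The diffusion in (\ref{GL}) is real, so the
maximum principle gives $|\Phi|\le\max(K,\gamma^{-1/2})$. Regard $\Phi$ as a bounded solution on
$\R^N$. The standard heat kernel estimates propagate a $C^4$ bound over a unit time, and
produce one from a supremum bound after a unit time. Their constants do not involve $\Lambda$
or $\varphi$. Hence $\|\Phi(\theta,\cdot)\|_{C^4}\le C$ for all $\theta\ge\theta_0$. The equation
then bounds $\Phi_\theta$, $\Phi_{\theta X}$ and $\Phi_{\theta\theta}$.

Put $h=\eps^2\tau_*/m=O(\eps^2)$ and
\[
u_\Phi(t)=\Phi(\theta+h,\eps\beta t),\qquad t\ge t_0-\tau_* .
\]
Since $Me_j=e_j+\beta\tau_j$, the boundary conditions give the exact identity
\[
S_ju_\Phi(t)=\Phi\big(\theta+h-\eps^2\tau_j/m,\ \eps\beta t+\eps e_j\big).
\]
Thus each delay, however long, is a step of length $\eps$ on the torus. In the Taylor
expansion of $Lu_\Phi$, the terms $\eps\beta\cdot\partial_X\Phi$ cancel. For $t\ge t_0$ we are left with
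\begin{equation}
Lu_\Phi=\eps^2\Big(\frac{1+\beta\cdot\tau}{m}\,\Phi_\theta
-\frac12\sum_j\beta_j\Phi_{X_jX_j}\Big)+O(\eps^3)=\eps^2f(u_\Phi)+O(\eps^3).
\label{res}
\end{equation}

By (\ref{read}), $w=u-u_\Phi$ is $O(\eps)$ on $[t_0-\tau_*,t_0]$. By Lemma~\ref{L1}(a), $u$ stays
bounded, so (\ref{res}) gives $|Lw|\le C\eps^2(\eps+|w|)$. Lemma~\ref{L1}(b) yields
$|w|\le C\eps e^{C(\theta-\theta_0)}$. This bounds the first term of (\ref{est}), and also
$V-V_{u_\Phi}=V_w$. Using the boundary conditions once more,
\[
V_{u_\Phi}(\theta,X)=\sum_kB(k-y)\,
\Phi\big(\theta+h-\eps^2\tau\cdot(k-y)/m,\ X+\eps(k-y)\big)=\Phi(\theta,X)+O(\eps).
\]
This proves (ii).

In (iii), parabolic smoothing supplies the same bounds on $\Phi$ for $\theta\ge-1$. Take $h=0$
and $t_0=0$. Then $|w|<\eps$ on the initial interval by hypothesis, and the rest of the argument
is unchanged. $\square$

\section{Appendix: Period lattice and dimension of the attractor}

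\emph{Proof of Theorem~\ref{T2}.} The first statement follows from
$Mk=k+\beta(k\cdot\tau)$ and (\ref{Minv}).

For the second we use the equidistribution of expanding horospheres, in the spirit of
Marklof's work on Frobenius numbers. For $x\in\R^{N-1}$ and $\sigma>0$ let
\[
\Gamma_{x,\sigma}=\big\{\sigma^{-1/N}\big(k',\ \sigma(k_N+x\cdot k')\big):(k',k_N)\in\Z^N\big\},
\]
and let $\mu$ be the invariant probability measure on lattices of unit covolume.
For an absolutely continuous probability measure $\lambda$ of compact support and a bounded
continuous function $F$,
\begin{equation}
\lim_{\sigma\to\infty}\int F(x,\Gamma_{x,\sigma})\,d\lambda(x)
=\iint F(x,\Gamma)\,d\lambda(x)\,d\mu(\Gamma).
\label{horo}
\end{equation}
This is Theorem~4 of Ref.~\cite{Marklof}. It is stated there for $x$ modulo $\Z^{N-1}$, and a
partition of unity gives the present form.

Take $x=(\tau_1,\dots,\tau_{N-1})/\tau_N$ and define
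$G(y',y_N)=(y',-x\cdot y')+(\beta+e_N/\tau_N)y_N$. Then
$Mk=G\big(k',\tau_N(k_N+x\cdot k')\big)$ and $\det G=m/\tau_N$. Therefore
\[
m^{-1/N}M\Z^N=\hat G\,\Gamma_{x,\tau_N},\qquad\hat G=(\det G)^{-1/N}G .
\]
Condition on $\tau_N/\bar\tau$. The law of $x$ is then uniform on a cube that does not depend on
$\bar\tau$. On this cube, $\hat G$ converges uniformly to a continuous function
$\hat G_\infty(x)\in SL_N(\R)$. A compactly supported continuous test function $F_0$ is uniformly
continuous, so we may replace $\hat G$ by $\hat G_\infty$ in it. Apply (\ref{horo}) to
$F(x,\Gamma)=F_0(\hat G_\infty(x)\Gamma)$. By invariance of $\mu$ the limit is $\int F_0\,d\mu$.
Dominated convergence removes the conditioning. $\square$

\emph{Proof of Theorem~\ref{T3}.} The semiflow is eventually compact and, by
Lemma~\ref{L1}, has a bounded absorbing set. So $\mathcal A$ exists and consists of the history
segments of the solutions that are bounded on $\R$ \cite{HVL}. These obey $|u|\le K_0$.

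For the upper bound we use a squeezing argument of the kind that goes back to Mallet-Paret
\cite{MP}. Let $w$ be the difference of two solutions in $\mathcal A$, and let $A$ be its
supremum on $[-\tm,0]$. By Lemma~\ref{L1}(b), $|w|\le CA$ for $0\le\theta\le2$. By
Lemmas~\ref{L2} and \ref{L3}(a), $\|V_w(2,\cdot)\|_{C^1}\le CA$ and (\ref{read}) holds at
$\theta_0=2$. Let $X_1,\dots,X_I$ be a maximal $\delta$-separated subset of $\R^N/\Lambda$.
Since $|V_w|$ is $\Lambda$-periodic, a small fixed $\delta\le1$ gives
\[
\sup_{[t_0-\tm,t_0]}|w|\le\max_i|V_w(2,X_i)|+C(\delta+\eps)A\le\max_i|V_w(2,X_i)|+A/4 .
\]
On a subset of $\mathcal A$ of diameter at most $r$, each of the $I$ numbers $V_u(2,X_i)$ ranges
in a disc of radius $Cr$. Cut each disc into $C_1$ pieces of diameter at most $r/4$. This splits
the subset into at most $C_1^I$ parts whose images at time $t_0$ have diameter at most $r/2$.
The time-$t_0$ map sends $\mathcal A$ onto itself, so iteration bounds the upper box dimension by
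$I\log_2C_1$.

It remains to show $I\le C\mathcal N$. Let $\Omega=\eps^Nm$, and let $I_0$ be the number of points
of $\Lambda$ in the closed unit ball. The open balls of radius $\delta/2$ about the $X_i$ project to
disjoint subsets of the torus, with multiplicity at most $I_0$. Hence $I\le CI_0\Omega$.
Take a smooth $\psi\ge0$ with integral $2$, supported in the ball of radius $1/2$, and put
$F=|\hat\psi|^2$. Then $F\ge1$ on the unit ball, and $\hat F$ is bounded and supported in the unit
ball. Poisson summation gives
\[
I_0\Omega\le\Omega\sum_{X\in\Lambda}F(X)=\sum_{q\in\Lambda^*}\hat F(q)\le C\mathcal N .
\]

For the lower bound we count unstable roots of the characteristic equation
$\lambda=\eps^2+\sum\beta_j(e^{i\varphi_j-\lambda\tau_j}-1)$. A vector $q$ is admissible exactly
when $\eps(q_j+\tau_j\,\beta\cdot q)\equiv\varphi_j$ modulo $2\pi$ for all $j$. For such a $q$
with $|q|_\beta\le3/4$, substitute $\lambda=i\eps\beta\cdot q+\eps^2\zeta/m$. Then
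\begin{equation}
e^{i\varphi_j-\lambda\tau_j}=\exp\big(i\eps q_j-\eps^2\zeta\tau_j/m\big),
\label{expo}
\end{equation}
and the equation reads $\zeta=1-|q|_\beta^2+O(\eps)$, uniformly for bounded $\zeta$.
Rouch\'e's theorem gives a root within $1/4$ of $1-|q|_\beta^2\ge7/16$, so
$\mathrm{Re}\,\lambda>0$.

Different $q$ give different $\lambda$. Indeed, if $(q,\zeta)$ and $(q',\zeta')$ give the same
$\lambda$, the small exponents in (\ref{expo}) agree, so
$i(q-q')=\eps(\zeta-\zeta')\tau/m$. Also $i\beta\cdot(q-q')=-\eps(\zeta-\zeta')/m$.
Together these force $\zeta=\zeta'$ and $q=q'$.

Cover the unit ball by $C$ sets of $|\cdot|_\beta$-diameter at most $1/4$. One of them contains at
least $\mathcal N/C$ points of $\Lambda^*$. Translating one of these points to $q_0$ produces
$\mathcal N/C$ admissible vectors with $|q|_\beta\le3/4$. The local strong unstable manifold of
zero \cite{HVL} lies in $\mathcal A$, and its dimension is at least this number.

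Finally, the transference theorem \cite{Cassels} states that the covering radius of
$\Lambda^*$ times the length of the shortest nonzero vector of $\Lambda$ is bounded in terms of $N$.
If $\eps\rho(\tau)$ is large, this covering radius is therefore small. The admissible vectors
form a coset of $\Lambda^*$, so $q_0$ exists for all phases. Counting Voronoi cells gives
$\mathcal N\asymp\Omega=P^{N/2}m$. Here $m\asymp\tm$, because $1+\tm\ge\rho(\tau)$ is large.
$\square$

\section{Appendix: Stability of the defects}

We prove Theorem~\ref{T4}. The pattern we use is known as alternating rolls in the Hopf
bifurcation on a square lattice \cite{SK}, and as the square vortex lattice in laser theory
\cite{FMN}. We verify the stability that we need directly. Distances are taken in the
supremum norm.

\emph{Four modes.} Let $\xi=\pi(x_1-x_2)$ and $\zeta=\pi(x_1+x_2)$. Let $\Pi$ be the orthogonal
projection onto the functions
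$w=c_1e^{i\xi}+c_2e^{-i\xi}+c_3e^{i\zeta}+c_4e^{-i\zeta}$, and consider
\begin{equation}
w'=\Pi f(w).
\label{ode}
\end{equation}
With brackets for the mean over the unit cell, put
\[
I=\langle|w|^2\rangle,\qquad
H=\langle|w|^4\rangle=2I^2-\sum|c_i|^4+8\,\mathrm{Re}(c_1c_2\bar c_3\bar c_4),\qquad Q=H/I^2 .
\]
Along (\ref{ode}), $I'=2I-2\gamma H$ and
$H'=4H-4\gamma\big\langle|\Pi(|w|^2w)|^2\big\rangle$. Hence
\[
I'=2I(1-\gamma QI),\qquad
Q'=-\frac{4\gamma}{I^2}\Big\langle\Big|\Pi(|w|^2w)-\frac HIw\Big|^2\Big\rangle\le0,
\]
and $Q'$ vanishes only at critical points of $Q$. Write $|c_i|^2=I(1+s_i)/4$, so that
$\sum s_i=0$, and $\psi=\arg(-c_1c_2\bar c_3\bar c_4)$. Then
\[
Q=\frac74-\frac{|s|^2}{16}-\frac{\cos\psi}{2}\prod_i(1+s_i)^{1/2}
=\frac54+\frac{|s|^2}{16}+\frac{\psi^2}{4}+O\big(|s|^3+|\psi|^3\big).
\]
So $Q$ has a nondegenerate minimum at $(s,\psi)=0$. By LaSalle's principle and the equation
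for $I$, the compact set $\mathcal O=\{s=0,\ \psi=0,\ I=4/(5\gamma)\}$ is asymptotically stable.
It consists of the translates and phase rotations of
\[
w_*=\sqrt{4/(5\gamma)}\,(\cos\xi+i\cos\zeta).
\]
Modulo $\Z^2$, this function vanishes exactly at $(x_1,x_2)=(\frac12,0)$ and $(0,\frac12)$.
Its Jacobian is a positive multiple of $\sin\xi\sin\zeta$, which equals $+1$ and $-1$ there.

\emph{A trapping region for the normal form.} First let $D=(1-\nu)\Id/(2\pi^2)$ with
$\nu\le1/2$, and write $\Phi=\sqrt\nu\,W$. Then
\[
W_\theta=\mathcal GW+\nu f(W),\qquad\mathcal G=(1-\nu)\big(1+\Delta/(2\pi^2)\big).
\]
With the given multipliers, the kernel of $\mathcal G$ is the range of $\Pi$, and all other
eigenvalues are at most $-2(1-\nu)\le-1$. Thus
$\|e^{\theta\mathcal G}-\Pi\|\le Ce^{-\theta}$ on continuous functions.
Let $w$ solve (\ref{ode}) with $w(0)=\Pi W_0$, where $W_0=W(0)$ is near $\mathcal O$. Put
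$e(\theta)=\|W(\theta)-w(\nu\theta)\|$. As long as $e\le1$, variation of constants gives
\[
e(\theta)\le Ce^{-\theta}\|W_0-\Pi W_0\|+C\nu+C\nu\int_0^\theta e(\theta')\,d\theta' .
\]
For fixed $\Theta$ and small $\nu$, Gronwall's inequality therefore yields
\[
e(\theta)\le Ce^{-\theta}\,\mathrm{dist}(W_0,\mathcal O)+C_\Theta\,\nu,\qquad
0\le\theta\le\theta_1:=\Theta/\nu .
\]
Fix $r_0\in(0,1)$, to be specified below. By the asymptotic stability of $\mathcal O$, we can
choose $r_1<r_0$ and then $\Theta$ so that, for all small $\nu$,
\begin{equation}
\mathrm{dist}(W_0,\mathcal O)\le r_1\quad\Longrightarrow\quad
\sup_{[0,\theta_1]}\mathrm{dist}(W,\mathcal O)\le\frac{r_0}{3},\qquad
\mathrm{dist}(W(\theta_1),\mathcal O)\le\frac{r_1}{3}.
\label{trap}
\end{equation}
Fix such a $\nu$ with $\theta_1\ge7$. Heat kernels with nearby diffusion matrices are close in
$L^1(\R^N)$, uniformly in time by scaling. Another application of Gronwall's inequality shows
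that (\ref{trap}) holds, with $2$ in place of $3$, for all $D$ within some $\eta$ of the
reference matrix.

\emph{Return to the delay equation.} Take $\eps$ so small that the error (\ref{est}) over a
$\theta$-interval of length $\theta_1$ is below $\sqrt\nu\,r_1/2$. Apply Theorem~\ref{T1}(iii) to
the GL solution with $\Phi(-2,\cdot)=\sqrt\nu\,w_*$. Its hypothesis defines the open set of
initial functions. Then apply Theorem~\ref{T1}(ii) at the times $\theta_0=l\theta_1-2$,
$l=1,2,\dots$. By induction and (\ref{trap}), $V/\sqrt\nu$ is within $r_1$ of $\mathcal O$ at each
of these times, and within $r_0$ for all $\theta\ge1$. The first term of (\ref{est}) gives
$|u|\le C\sqrt\nu$ throughout.

Lemma~\ref{L3}(b) now bounds $V/\sqrt\nu$ in $C^2$ for $\theta\ge5$, by a constant independent of
$\nu$ and $r_0$. The change from $X$ to $x$ is bounded with bounded inverse, by the condition
on $D$. By interpolation, $V/\sqrt\nu$ is within $C\sqrt{r_0}$ of $\mathcal O$ in $C^1$.
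Choose $r_0$ at the outset so small that the implicit function theorem applies. Then the zero
set of $V$ consists of two graphs over $(x_3,\dots,x_N)$ with the same charges as for $w_*$.
Moreover, $|V|/\sqrt\nu$ is comparable to the distance from this set. This proves (i).

It also shows that $\{|V|\le r\}$ fills a fraction $\asymp r^2/\nu$ of the torus when
$r\le\sqrt\nu$. As $y$ runs over $[-1,0]^N$, the point $\eps(\beta t+My)$ covers the torus once.
By (\ref{read}), for $C\eps\le r\le\sqrt\nu/C$,
\[
\mathrm{vol}\big\{y\in[-1,0]^N:\ |u(t+\tau\cdot y)|\le r\big\}\asymp r^2/\nu .
\]
Average over a long interval of $t$. The bounded shifts $\tau\cdot y$ do not affect the limits,
and (ii) follows. $\square$

\section{Appendix: Laser equations}

We prove Theorem~\ref{T5}. With $n=J-\eps^2v$, system (\ref{laser}) becomes
\begin{equation}
Lu=\eps^2\big(1-(1+i\alpha)v\big)u,\qquad
T\dot v=-v+\big(g+2\eps^2(1-v)\big)|u|^2 .
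\label{uv}
\end{equation}
We have $T\dot v\ge-v$ for $v\le0$, and $T\dot v\le-v$ for $v\ge1+g/(2\eps^2)$. Hence $v$ is
bounded and the solution is global. There is a $t_1>1$ such that $-1\le v\le\eps^{-2}$ for
$t\ge t_1-1$.

To bound $u$, compare it with $r=K_1+Re^{-\sigma(t-t_1)}$. Choose $\sigma\in(0,\eps^2)$ with
$e^{\sigma(\tm+1)}\le1+\eps^2$, and $R>0$ so large that $|u|<r$ on $[t_1-\tm-1,t_1]$.
Suppose a first contact occurs at time $t$. Then $|u|\le2r(t)$ on $[t-\tm-1,t]$, so
$|\dot u|\le Cr(t)$ on $[t-1,t]$. Consequently $|u|\ge K_1/2$ on $[t-c,t]$, with $c$ independent
of $K_1$. On that interval, $T\dot v\ge-3+gK_1^2/8$ whenever $v\le3$. Fix $K_1$ so that this
exceeds $4T/c$. Then $v(t)\ge3$, and the left side of (\ref{contact}) is at most $-2\eps^2r$. But
\[
L_0r\ge-\sigma r-\eps^2r\sum_j\beta_j>-2\eps^2r ,
\]
a contradiction. So eventually $|u|\le K_1+1$, and then eventually $|v|\le C$.

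Lemma~\ref{L2} now gives $|\dot u|\le C\eps$. The difference $h=v-g|u|^2$ obeys
$T\dot h=-h+O(\eps)$, so eventually $h=O(\eps)$ and
\[
Lu=\eps^2f(u)+O(\eps^3).
\]
For large $\theta_0$, let $\tilde u$ solve (\ref{Lu}) with the same history as $u$ at
$\theta_0-6$. Lemma~\ref{L1} gives $|u-\tilde u|\le C\eps e^{C(\theta-\theta_0)}$, and
Theorem~\ref{T1}(ii) applies to $\tilde u$. The snapshots of $u$ and $\tilde u$ at $\theta_0$
differ by $O(\eps)$. The GL solutions they generate therefore differ by at most
$C\eps e^{C(\theta-\theta_0)}$. This proves the first claim.

For the converse, let $u_\Phi(t)=\Phi(\theta,\eps\beta t)$, so that $|\dot u_\Phi|\le C\eps$.
Start (\ref{uv}) with $u=u_\Phi$ on $[-\tm,0]$ and $v(0)=g|u_\Phi(0)|^2$. Put $w=u-u_\Phi$ and
$h=v-g|u_\Phi|^2$. As long as $|w|\le1$, equations (\ref{res}) and (\ref{uv}) give
\[
T\dot h=-(1+2\eps^2|u|^2)h+O(|w|+\eps),\qquad|Lw|\le C\eps^2(|w|+|h|+\eps).
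\]
Since $h(0)=0$, the first relation yields $|h(t)|\le C(\eps+\sup_{[0,t]}|w|)$.
Lemma~\ref{L1}(b) then gives $|w|\le C\eps e^{C\theta}$ for as long as this bound is below one.
The estimate for the snapshot follows as in Theorem~\ref{T1}. $\square$

\begin{thebibliography}{99}
\bibitem{Erneux} T. Erneux, \emph{Applied Delay Differential Equations} (Springer, 2009).
\bibitem{Farmer} J. D. Farmer, Physica D \textbf{4}, 366 (1982).
\bibitem{Arecchi} F. T. Arecchi, G. Giacomelli, A. Lapucci, and R. Meucci,
Phys. Rev. A \textbf{45}, 4225 (1992).
\bibitem{GP96} G. Giacomelli and A. Politi, Phys. Rev. Lett. \textbf{76}, 2686 (1996).
\bibitem{YLWM} S. Yanchuk, L. L\"ucken, M. Wolfrum, and A. Mielke,
Discrete Contin. Dyn. Syst. \textbf{35}, 537 (2015).
\bibitem{YG14} S. Yanchuk and G. Giacomelli, Phys. Rev. Lett. \textbf{112}, 174103 (2014).
\bibitem{YG15} S. Yanchuk and G. Giacomelli, Phys. Rev. E \textbf{92}, 042903 (2015);
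J. Phys. A \textbf{50}, 103001 (2017).
\bibitem{RY} S. Ruschel and S. Yanchuk, Discrete Contin. Dyn. Syst. Ser. S \textbf{14}, 151 (2021).
\bibitem{Brunner} D. Brunner, B. Penkovsky, R. Levchenko, E. Sch\"oll, L. Larger, and
Y. Maistrenko, Chaos \textbf{28}, 103106 (2018).
\bibitem{Kash} I. S. Kashchenko, Nelin. Dinam. \textbf{6}, 169 (2010);
Comput. Math. Math. Phys. \textbf{60}, 1261 (2020).
\bibitem{GP26} G. Giacomelli and A. Politi, \emph{A mean field approach to multiple,
long-delayed systems}, arXiv:2606.12652 (2026).
\bibitem{ES} W. Eckhaus, J. Nonlinear Sci. \textbf{3}, 329 (1993);
G. Schneider, Commun. Math. Phys. \textbf{164}, 157 (1994);
A. Mielke and G. Schneider, Nonlinearity \textbf{8}, 743 (1995).
\bibitem{Klinshov} V. Klinshov, D. Shchapin, S. Yanchuk, M. Wolfrum, O. D'Huys, and
V. Nekorkin, Phys. Rev. E \textbf{96}, 042217 (2017).
\bibitem{LK} R. Lang and K. Kobayashi, IEEE J. Quantum Electron. \textbf{16}, 347 (1980).
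\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional
Differential Equations} (Springer, 1993), Chaps. 4, 5 and 10.
\bibitem{Marklof} J. Marklof, Invent. Math. \textbf{181}, 179 (2010), arXiv:0902.3557.
\bibitem{MP} J. Mallet-Paret, J. Differential Equations \textbf{22}, 331 (1976).
\bibitem{Cassels} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}
(Springer, 1959), Chap. XI.
\bibitem{SK} M. Silber and E. Knobloch, Nonlinearity \textbf{4}, 1063 (1991).
\bibitem{FMN} Q. Feng, J. V. Moloney, and A. C. Newell, Phys. Rev. A \textbf{50}, R3601 (1994).
\end{thebibliography}

\end{document}
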